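\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\def\E{\mathbb E}\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}\def\N{\mathbb N}
\def\fg{\mathfrak g}\def\fk{\mathfrak k}\def\fn{\mathfrak n}\def\fh{\mathfrak h}
\def\cX{\mathcal X}\def\cY{\mathcal Y}\def\bR{\mathbf R}\def\eps{\varepsilon}
\def\Lip{\operatorname{Lip}}\def\Var{\operatorname{Var}}\def\vol{\operatorname{vol}}

\begin{document}

\title{The M\"obius function and nilsequences at small scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

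\begin{abstract}
Green and Tao proved that
\[N^{-1}\sum_{n\le N}\mu(n)F(g^nx)\ll_A\|F\|_{\Lip}\log^{-A}N\]
on a $2$-step nilmanifold $G/\Gamma$, and later on every nilmanifold. For bounded $F$, this gives cancellation when the Lipschitz norm is at most a power of $\log N$. We show that cancellation persists, uniformly in $g$ and $x$, for Lipschitz norms up to $N^{1/D-\eps}$, where $D=\dim G+2\dim[G,G]+\cdots$. No exponent above $1/\dim G$ is possible.

We find the exact exponent in several cases. It is $1/\dim(G/[G,G])$ on every nilmanifold if $F$ has bounded Lipschitz constant along $[G,G]$, and it is $1/s$ for the sequences $F(\alpha n,\alpha n^2,\dots,\alpha n^s)$. The proof uses close returns of the orbit in place of Weyl differencing. Its arithmetic input is the recent zero-free half-plane for Dirichlet $L$-functions.
\end{abstract}

\maketitle

\section{Introduction}

The M\"obius function $\mu$ is expected to be orthogonal to every bounded sequence of simple geometric origin. This paper asks how rough such a sequence can be, when it comes from a nilmanifold, before orthogonality fails. We write $[N]=\{1,\dots,N\}$ and use $\E$ for averages. The letters $p$ and $\ell$ denote primes.

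\begin{definition}[Nilmanifolds and polynomial sequences]
Let $G$ be a connected, simply connected nilpotent Lie group of dimension $d\ge1$, and let $\Gamma$ be a discrete cocompact subgroup. A \emph{filtration} is a chain $G=G_1\supseteq\dots\supseteq G_{s+1}=\{1\}$ of closed connected subgroups such that $[G_i,G_j]\subseteq G_{i+j}$ and $\Gamma\cap G_i$ is cocompact in $G_i$. Put $d_i=\dim G_i/G_{i+1}$, let $\fg_i$ be the Lie algebra of $G_i$, and fix a norm $|\cdot|$ on $\fg=\fg_1$. A \emph{polynomial sequence} is a map
\[g(n)=g_0g_1^ng_2^{\binom n2}\cdots g_s^{\binom ns},\qquad g_0\in G,\ g_i\in G_i.\]
Constants depending on $G/\Gamma$ may depend on the filtration and the norm.
\end{definition}

The basic case is an orbit $g^nx$ on an $s$-step nilmanifold, with the lower central series as filtration.

\begin{example}[Nilsequences at coarse scales]
Generalising Davenport's estimate for linear phases, Green and Tao \cite{GT08} proved that on a $2$-step nilmanifold
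\begin{equation}\label{gt}
\E_{n\in[N]}\mu(n)F(g^nx)\ll_{A,G/\Gamma}\|F\|_{\Lip}\log^{-A}N
\end{equation}
uniformly in $g$ and $x$. They removed the restriction on the step in \cite{GT12b}. For $|F|\le1$, this handles Lipschitz norms up to a power of $\log N$, as do the versions in short intervals \cite{MSTT,MPPTW}. Tao and Ter\"av\"ainen \cite{TT} and Leng \cite{Leng} reach $\exp(\log^cN)$ after subtracting the effect of a possible Siegel zero. With a zero-free half-plane, these arguments should reach a small power of $N$, governed by the exponents lost in the equidistribution theorems of \cite{GT12a,Leng}.
\end{example}

\begin{example}[The circle at fine scales]
Let $F:\R/\Z\to\C$ be bounded, with Lipschitz norm $o(N)$. The orthogonality of $\mu$ to $F(n/N)$ is the theorem of Matom\"aki and Radziwi\l\l{} \cite{MR} on almost all short intervals. For $F(n/q)$, one needs cancellation in almost all short progressions. This was studied by Klurman, Mangerel and Ter\"av\"ainen \cite{KMT}, whose exceptional moduli come from zeros of $L$-functions near the line $\Re s=1$.
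\end{example}

A bounded function of Lipschitz norm $R$ on $G/\Gamma$ has about $R^d$ degrees of freedom. One therefore expects orthogonality to last until $R^d$ is close to $N$. It is useful to allow different constants in different directions.

\begin{definition}[Lipschitz functions]
Let $\bR=(R_1,\dots,R_s)$ with $R_1\ge\dots\ge R_s\ge1$. A function $F:G/\Gamma\to\C$ is \emph{$\bR$-Lipschitz} if $|F|\le1$ and
\[|F(\exp(Y)x)-F(x)|\le R_i|Y|\qquad(x\in G/\Gamma,\ Y\in\fg_i,\ 1\le i\le s).\]
When all the $R_i$ equal $R$, we say that $F$ is $R$-Lipschitz.
\end{definition}

\begin{mainthm}
Let $g$ be a polynomial sequence and let $F:G/\Gamma\to\C$ be $\bR$-Lipschitz. Put $V=\prod_{i=1}^sR_i^{d_i\,i(i+1)/2}$. If $N\ge\max(3,2V)$, then
\begin{equation}\label{main}
\E_{n\in[N]}\mu(n)F(g(n)\Gamma)\ll_{G/\Gamma}\frac{\log\log N}{\log(N/V)}.
\end{equation}
\end{mainthm}

In particular, take the setting of \eqref{gt}, so that $d_2=\dim[G,G]$. Dividing $F$ by a multiple of $\|F\|_\infty+\|F\|_{\Lip}/R$ makes it $R$-Lipschitz. We obtain, uniformly in $g$ and $x$,
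\begin{equation}\label{twostep}
\E_{n\in[N]}\mu(n)F(g^nx)\ll_{\eps,G/\Gamma}\|F\|_\infty\frac{\log\log N}{\log N}+\|F\|_{\Lip}N^{-1/(d+2d_2)+\eps}.
\end{equation}
For special orbits the value of $V$ can be lowered.

\begin{theorem}[Special orbits]\label{special}
The bound \eqref{main} holds for $N\ge\max(3,2V)$ in each of the following cases. In \textup{(a)} and \textup{(b)}, $F$ is $\bR$-Lipschitz, and $g$ lies in a compact subset of $G$ on which the constant may depend.
\begin{enumerate}
\item[(a)] The sequence is $F(g^nx)$, and $V=\prod_iR_i^{id_i}$.
\item[(b)] The sequence is $F(g^n\Gamma)$, and $V=\prod_iR_i^{d_i}$. Here $g$ is \emph{horizontal}: we have $\log g\in\mathfrak v_1$ for a fixed rational grading $\fg=\bigoplus_j\mathfrak v_j$ with $\fg_i=\bigoplus_{j\ge i}\mathfrak v_j$.
\item[(c)] The sequence is $F(\alpha n,\alpha n^2,\dots,\alpha n^s)$, where $\alpha\in\R$ is arbitrary and $F$ is $R$-Lipschitz on $(\R/\Z)^s$, and $V=R^s$.
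\end{enumerate}
\end{theorem}

In the opposite direction we have the following.

\begin{proposition}[Failure of orthogonality]\label{lower}
If $\prod_iR_i^{d_i}\ge N$, then there are an $\bR$-Lipschitz $F$ and an element $g$ of a fixed compact subset of $G$ such that $\E_{n\in[N]}\mu(n)F(g^n\Gamma)\gg_{G/\Gamma}1$. The same failure occurs in case \textup{(c)} when $R^s\ge N$, and for $R$-Lipschitz $F$ and horizontal $g$ on the three-dimensional Heisenberg nilmanifold when $R^3\ge N$.
\end{proposition}

Thus on every nilmanifold, if $R_2=N^{o(1)}$, the threshold for orthogonality uniformly in $g$ is $R_1^{d_1}=N^{1+o(1)}$. This covers all rotations of tori. It also covers all $2$-step nilsequences of a fixed vertical frequency, which are the source of the locally quadratic phases in \cite{GT08}. In case (c) the threshold is $R=N^{1/s+o(1)}$ for every $s$. In fact \eqref{main} tends to zero as soon as $N/V$ exceeds every power of $\log N$.

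\begin{remark}
We conjecture that the Main Theorem holds with $V=\prod_iR_i^{d_i}$, but we have not proved this in general. For $R$-Lipschitz functions on the Heisenberg nilmanifold, we reach the exponent $1/5$ for all $g$, $1/4$ for bounded $g$, and the optimal $1/3$ in the horizontal case. Also, our gain is in the range of $F$: for a fixed $F$, the decay in \eqref{gt} is faster than that in \eqref{twostep}.
\end{remark}

We use one deep result, from a recent preprint.

\begin{theorem}[Quasi-Riemann hypothesis \cite{OAI}]\label{qrh}
No Dirichlet $L$-function, including the Riemann zeta function, has a zero with real part greater than $7/8$.
\end{theorem}

Any constant less than $1$ would serve in place of $7/8$. Some input of this kind is to be expected, since the case of the circle already gives $\E_{n\in[N]}\mu(n)\chi(n)=o(1)$ for every character $\chi$ of modulus at most $N^{1-\eps}$.

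The proof starts from the pigeonhole principle, which gives many pairs of nearby points on the orbit. Dilating these close returns by primes spreads them evenly over $[N]$. It follows that the orbit is almost invariant under a family of Hecke correspondences, and hence is equidistributed at very small scales along a certain subgroup. The average of $F$ along this subgroup is almost periodic in $n$. What remains of $F$ has almost orthogonal prime dilates.

Several of these ideas have precedents. Extracting a small prime factor is the method of Daboussi, K\'atai \cite{Katai} and Bourgain--Sarnak--Ziegler \cite{BSZ}. Expansion under dilation by primes, and passage to larger scales, are used for Fourier uniformity in \cite{MRT,Walsh}. Deducing uniformity from invariance along the fibres of expanding maps is familiar from work on $\times2,\times3$ invariant measures \cite{Rudolph,BLMV}. Close returns of nilflows are used, in a different way, by Flaminio and Forni \cite{FF}.

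\section{A reduction to graded flows}

We shall work on a group in which multiplying $n$ by an integer is induced by an automorphism.

\begin{definition}[Graded flows]\label{flow}
The \emph{fixed data} of a graded flow are:
\begin{itemize}
\item a real Lie algebra $\fk=\fk_1\oplus\dots\oplus\fk_s$ of dimension $k$, with $[\fk_i,\fk_j]\subseteq\fk_{i+j}$, together with a norm $|\cdot|$ and a constant $B$;
\item an additive lattice $\Sigma\subset\fk$ with a homogeneous basis, such that $[\Sigma,\Sigma]\subseteq c_s\Sigma$, where $c_s$ is a common denominator of the Baker--Campbell--Hausdorff coefficients up to order $s$;
\item a linear form $\tau$ vanishing on $\fk_2,\dots,\fk_s$, with $\tau(\Sigma)\subseteq\Z$. Its kernel is denoted by $\fn$.
\end{itemize}
The \emph{variable data} are an element $\xi\in\fk_1$ with $\tau(\xi)=1$ and $|\xi|\le B$, and a norm $\|\cdot\|$ on $\fn$ such that
\begin{equation}\label{norm}
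\|Y\|=\max_j\|Y_j\|,\qquad |Y|\le\|Y\|,\qquad\|[Z,Y]\|\le B|Z|\,\|Y\|
\end{equation}
for $Y\in\fn$ and $Z\in\fk$. Here $Y_j$ is the component of $Y$ in $\fk_j$. The \emph{volume} of the flow is
\[V=\vol\{Y\in\fn:|Y|\le1\}\big/\vol\{Y\in\fn:\|Y\|\le1\}.\]
\end{definition}

Implied constants may depend on the fixed data only. A symmetric convex body of volume $\gg1/V$ inside a fixed ball has width $\gg1/V$ in every direction, so $\|Y\|\ll V|Y|$.

We make $\fk$ into a group by the Baker--Campbell--Hausdorff formula and write it multiplicatively, so that $\xi^t=t\xi$. Then $\tau$ is a homomorphism and $\Sigma$ is a cocompact subgroup. For $a>0$, the \emph{dilation} $\delta_a$ multiplies $\fk_j$ by $a^j$. It is an automorphism, and $\delta_a(\xi^t)=\xi^{at}$.

For a subgroup $\Lambda$ of $\tau^{-1}(\Z)$, let $\Lip(\Lambda,\lambda)$ be the set of functions $\Phi:\tau^{-1}(\Z)\to\C$ such that
\[|\Phi|\le1,\qquad\Phi(u\gamma)=\Phi(u),\qquad|\Phi(Yu)-\Phi(u)|\le\lambda\|Y\|\]
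for all $u\in\tau^{-1}(\Z)$, $\gamma\in\Lambda$ and $Y\in\fn$.

\begin{theorem}[$\mu$ is orthogonal to graded flows]\label{tech}
Take a graded flow of volume $V$, and let $F\in\Lip(\Sigma,1)$. If $N\ge\max(3,2V)$, then
\[\E_{n\in[N]}\mu(n)F(\xi^n)\ll\frac{\log\log N}{\log(N/V)}.\]
\end{theorem}

\begin{proposition}[Nilsequences come from graded flows]\label{lift}
Each sequence in the Main Theorem or in Theorem \ref{special} has the form $C\widetilde F(\xi^n)$, with $\widetilde F\in\Lip(\Sigma,1)$, for a graded flow whose volume is the stated $V$. The fixed data and the constant $C$ do not depend on $F$, $\bR$, $g$, $x$ or $\alpha$.
\end{proposition}

These two statements imply the Main Theorem and Theorem \ref{special}. We prove Theorem \ref{tech} in \S\S\ref{ramare-sec}--\ref{end-sec}, Proposition \ref{lift} in Appendix \ref{lift-sec}, and Proposition \ref{lower} in Appendix \ref{lower-sec}. Until the end of Appendix \ref{mix-sec}, $N$ is large and $L=\log N$.

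\section{Ramar\'e's identity}\label{ramare-sec}

We use the multiplicativity of $\mu$ through the following standard criterion (compare \cite{MR}).

\begin{lemma}[Reduction to bilinear sums]\label{ramare}
Let $L^{100}\le P_1\le N^{1/5}$, and let $f:\N\to\C$ be $O(1)$. Suppose that
\begin{equation}\label{bilinear}
\E_{m\le N/P}\Big|\sum_{P<p\le P'}\frac{\log p}pf(pm)\Big|\ll L^{-4}
\end{equation}
whenever $L^{100}\le P<P'\le\min(2P,P_1)$. Then $\E_{n\in[N]}\mu(n)f(n)\ll\log L/\log P_1$.
\end{lemma}

\begin{proof}
Let $\omega(n)$ count the primes in $I=(L^{100},P_1]$ that divide $n$, and put $b_m=-\mu(m)/(1+\omega(m))$. The sum $\sum_{p\in I,\,p\mid n}b_{n/p}$ has modulus at most $1$. It equals $\mu(n)$ if $\omega(n)\ge1$ and $p^2\nmid n$ for all $p\in I$. By an upper bound sieve, these conditions fail for $O(N\log L/\log P_1)$ integers $n\le N$. It therefore suffices to show that
\[\sum_{p\in I}\sum_{m\le N/p}b_mf(pm)\ll N/L.\]
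Cut $I$ into $O(L^3)$ intervals $(P,P']$ with $P'\le(1+L^{-2})P$. On each, extend the inner sum to $m\le N/P$ and insert the factor $\frac P{\log P}\frac{\log p}p=1+O(L^{-2})$. This costs $O(N/pL^2)$ for each $p$, and $O(N/L)$ in total. By \eqref{bilinear}, each interval then contributes $O(NL^{-4})$.
\end{proof}

\section{Orthogonality to almost periodic functions}

The next result handles the major arc term. It is a variant of the hybrid theorem of \cite{KMT}, and Theorem \ref{qrh} permits a short proof.

\begin{proposition}[$\mu$ is orthogonal to almost periodic sequences]\label{periodic}
Let $L^{100}\le T\le N^{1/5}$ and $1\le q\le N/T^3$. Suppose that $w:[N]\to\C$ satisfies $|w|\le1$ and
\[\sum_{n\le N-q}|w(n+q)-w(n)|\ll N/T^3.\]
Then $\E_{n\in[N]}\mu(n)w(n)\ll\log L/\log T$.
\end{proposition}

\begin{proof}
Set $w(n)=0$ for $n>N$. For real $x\ge1$ and $a\in\Z/q\Z$, let $w(x,a)$ be the value of $w$ at the least integer $n\ge x$ in the class $a$. Put $w(x,a)=0$ for $x<1$. Writing $\Var$ for total variation, we have $\sum_a\Var w(\cdot,a)\ll N/T^3$. With $\Delta=L^{-4}$, define
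\[w_0(x,a)=\frac1\Delta\int_0^\Delta\E_{b\in(\Z/q\Z)^\times}w(e^vx,ba)\,dv,\qquad f=w-w_0.\]
Then $f$ obeys the same variation bound, and $w(n)=w_0(n,n)+f(n,n)$.

The function $w_0(x,a)$ depends only on $x$ and $\gcd(a,q)$, and its variation on $[1,N]$ is $O(L^5)$. Theorem \ref{qrh} gives $\sum_{n\le y}\mu(n)\ll y^{9/10}$. Hence, for $q'\mid q$ and $y\le N$,
\[\sum_{\substack{n\le y\\(n,q)=q'}}\mu(n)=\mu(q')\sum_{\substack{n\le y/q'\\(n,q)=1}}\mu(n)=\mu(q')\sum_{j\mid q^\infty}\ \sum_{n\le y/q'j}\mu(n)\ll N^{0.91}.\]
Partial summation and the divisor bound give $\sum_{n\le N}\mu(n)w_0(n,n)\ll N^{0.93}$.

It remains to check \eqref{bilinear} for $f(n,n)$, with $P_1=T$. Put
\[\phi_a(x)=\Big|\sum_{P<p\le P'}\frac{\log p}pf(px,pa)\Big|,\]
which vanishes for $x>N/P$. The map $a\mapsto pa$ is at most $p$-to-one, so $\sum_a\Var\phi_a\ll PN/T^3$. Comparing the sum over each residue class with an integral, we find that the left side of \eqref{bilinear} is
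\[\ll\frac PN\,\E_a\int_0^{N/P}\phi_a(x)\,dx+\frac1T.\]
By the definition of $w_0$, we have $\E_b\int_P^{P'}f(ux,ba)\,du/u\ll\Delta$ for all $x$ and $a$. Lemma \ref{mixing} and the Cauchy--Schwarz inequality now bound the last display by $O(P^{-1/10}L^2+\Delta+1/T)=O(L^{-4})$.
\end{proof}

\section{Close returns, I: choosing a subgroup}

We begin the proof of Theorem \ref{tech}. Put
\[T=(N/V)^{1/(10sk+5)},\qquad X=\lfloor N/T^3\rfloor,\qquad r=T^{-10s}.\]
Then $T\le N^{1/5}$. The theorem is trivial unless $N$ is large and $T\ge L^{C_0}$, where $C_0$ is any constant we choose. We assume this from now on, with $C_0$ large. No exponent written as $O(1)$ below depends on $C_0$.

\begin{lemma}[There are many close returns]\label{returns}
There is a set $\cX_0\subseteq(X,2X]$ of at least $X/2$ integers, and an injection $x\mapsto x+h_x$ from $\cX_0$ to $(X,2X]\cap\Z$ with $0<h_x\le X/T$, such that
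\begin{equation}\label{return}
\xi^x\eta_x=\eps_x\xi^{x+h_x}
\end{equation}
for some $\eta_x\in\Sigma$ and $\eps_x\in\fn$ with $\|\eps_x\|\le r$.
\end{lemma}

\begin{proof}
Write $\xi^x=v_x\sigma_x$ with $\sigma_x\in\Sigma$ and $|v_x|\ll1$. The integer $\tau(v_x)$ takes $O(1)$ values. If $v,v'$ are bounded and $\tau(v)=\tau(v')$, then $\|vv'^{-1}\|\ll\|v-v'\|$ by \eqref{norm}. By a volume packing argument, we can therefore divide the integers in $(X,2X]$ into $O(Vr^{-k}T)$ classes, such that any $x,x'$ in one class satisfy
\[|x-x'|\le X/T,\qquad v_xv_{x'}^{-1}\in\fn,\qquad\|v_xv_{x'}^{-1}\|\le r.\]
The number of classes is $O(N/T^4)$, which is at most $X/2$. Unless $x$ is the last member of its class, let $x'=x+h_x$ be the next member, and take $\eta_x=\sigma_x^{-1}\sigma_{x'}$ and $\eps_x=v_xv_{x'}^{-1}$.
\end{proof}

By \eqref{return}, we have $\tau(\eta_x)=h_x$ and $|\eta_x|\le N^{O(1)}$.

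Call a subalgebra $\fh\subseteq\fk$ \emph{admissible} if it is spanned by homogeneous elements of $\Sigma$. In that case $\Lambda=\Sigma\cap\fh$ is the direct sum of its homogeneous parts, and $[\Lambda,\Lambda]\subseteq c_s\Lambda$. The group law on $\Lambda$ is thus given by polynomials with integer coefficients. It descends to the additive quotient $\Lambda/Q\Lambda$ for each integer $Q\ge1$.

\begin{lemma}[The subgroup generated by popular returns]\label{subgroup}
There are an admissible subalgebra $\fh$, a nonempty set $\cX\subseteq\cX_0$, and a set $\mathcal P$ of primes in $(L^2,2L^2]$ with product at least $e^{L^2/2}$, having the following properties. Here $\Lambda=\Sigma\cap\fh$.
\begin{enumerate}
\item[(i)] We have $\eta_x\in\Lambda$ for all $x\in\cX$, and $\fh$ is spanned by homogeneous elements of $\Lambda$ of size $N^{O(1)}$.
\item[(ii)] For each $\ell\in\mathcal P$, the group $\Lambda/\ell^s\Lambda$ is generated by elements $\delta_b\omega$, where $1\le b\le s$ and $\eta_x\equiv\omega\pmod{\ell^s\Lambda}$ for at least $XL^{-O(1)}$ values of $x\in\cX$.
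\end{enumerate}
\end{lemma}

\begin{proof}
Start with $\fh=\fk$ and $\cX=\cX_0$. If a proper admissible subalgebra of $\fh$ contains $\eta_x$ for more than $|\cX|/2k$ values of $x\in\cX$, pass to that subalgebra and those values. This stops after at most $k$ steps, with $|\cX|\gg X$.

Choose $x_1,\dots,x_k\in\cX$ independently and uniformly. If the homogeneous components of $\eta_{x_1},\dots,\eta_{x_{i-1}}$ generate a proper subalgebra of $\fh$, then $\eta_{x_i}$ lies in it with probability at most $1/2k$. So with probability at least $1/2$, the components of $\eta_{x_1},\dots,\eta_{x_k}$ generate $\fh$.

Call $x\in\cX$ \emph{rare} if, for some $\ell\in(L^2,2L^2]$, fewer than $\ell^{-sk-2}|\cX|$ values of $x'\in\cX$ have $\eta_{x'}\equiv\eta_x\pmod{\ell^s\Lambda}$. The proportion of rare $x$ is at most $\sum_\ell\ell^{-2}\ll L^{-2}$. We may therefore fix a generating choice in which no $x_i$ is rare.

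Let $\Lambda'$ be the Lie ring generated by the homogeneous components of the $\eta_{x_i}$. It is spanned by homogeneous vectors of size $N^{O(1)}$ and has full rank in $\Lambda$. This proves (i). Since $\Lambda\subseteq\Sigma$ has covolume $\gg1$ in $\fh$, it also gives $[\Lambda:\Lambda']\le N^{O(1)}$. Let $\mathcal P$ consist of the primes in $(L^2,2L^2]$ not dividing this index. Their product is at least $e^{L^2/2}$ by the prime number theorem.

Let $\ell\in\mathcal P$. We use the Lazard correspondence \cite[Chapter 10]{Khukhro}: in a nilpotent Lie ring of $\ell$-power order and class less than $\ell$, the subgroups for the Baker--Campbell--Hausdorff law are exactly the Lie subrings. Thus the subgroup of $\Lambda/\ell^s\Lambda$ generated by the elements $\delta_b\eta_{x_i}$, with $1\le b\le s$, is a Lie subring. The matrix $(b^j)_{1\le b,j\le s}$ is invertible modulo $\ell$, so this subring contains the components of each $\eta_{x_i}$. It therefore contains the image of $\Lambda'$, which is all of $\Lambda/\ell^s\Lambda$.
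\end{proof}

\section{Close returns, II: equidistribution}

Fix $\fh$, $\Lambda$, $\cX$ and $\mathcal P$ as in Lemma \ref{subgroup}. Write $\tau(\Lambda)=q\Z$. Then $1\le q\le h_x\le N/T^4$ for every $x\in\cX$. Put $\fh^0=\fh\cap\fn$ and $\Lambda^0=\Lambda\cap\fn$. For $a\in\N$, define the groups
\begin{align*}
\Lambda_a&=\{\zeta\in\delta_a^{-1}\Lambda:\tau(\zeta)\in q\Z\}=\delta_a^{-1}(\Lambda^0)\Lambda,\\
\Lambda_\infty&=\{\zeta\in\fh:\tau(\zeta)\in q\Z\}=\fh^0\Lambda.
\end{align*}
We have $\Lambda\subseteq\Lambda_a\subseteq\Lambda_\infty$. The quotient $\Lambda_a/\Lambda$ is finite, and $\Lambda_\infty/\Lambda=\fh^0/\Lambda^0$ is compact. For right $\Lambda$-invariant $\Phi$ and $a\in\N\cup\{\infty\}$, set
\[E_a\Phi(u)=\int_{\Lambda_a/\Lambda}\Phi(u\zeta)\,d\zeta,\]
using the invariant probability measure. Then $E_a$ maps $\Lip(\Lambda,\lambda)$ into $\Lip(\Lambda_a,\lambda)$. On each space $L^2(u\Lambda_\infty/\Lambda)$, it is the orthogonal projection onto the right $\Lambda_a$-invariant functions.

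\begin{lemma}[Properties of the averaging operators]\label{hecke}
If $a$ and $b$ are coprime, then $E_aE_b=E_{ab}$. If $\Phi\in\Lip(\Lambda,\lambda)$, $m\in[N]$ and $u\in\xi^m\Lambda_\infty$, then
\begin{equation}\label{converge}
|E_a\Phi(u)-E_\infty\Phi(u)|\le\lambda N^{O(1)}/a.
\end{equation}
\end{lemma}

\begin{proof}
The index $[\Lambda_a:\Lambda]=\det(\delta_a|_{\fh^0})$ is multiplicative in $a$. For coprime $a,b$ we have $\Lambda_a\cap\Lambda_b=\Lambda$, as one sees in each degree separately. The natural map $\Lambda_a/\Lambda\to\Lambda_{ab}/\Lambda_b$ is therefore injective, and hence bijective. This proves the first claim.

By Lemma \ref{subgroup}(i), $\fh^0$ is spanned by homogeneous elements of $\Lambda^0$ of size $N^{O(1)}$; in degree one, use vectors of the form $\tau(v)v'-\tau(v')v$. Reducing one degree at a time, we can write every element of $\fh^0$ as $\theta\gamma$ with $|\theta|\le N^{O(1)}$ and $\gamma\in\Lambda^0$. Applying $\delta_a^{-1}$, we see that $u\in\xi^m\theta\Lambda_a$ for some $\theta\in\fh^0$ with $|\theta|\le N^{O(1)}/a$. Then $\|\xi^m\theta\xi^{-m}\|\le N^{O(1)}/a$, so
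\[|E_a\Phi(u)-E_a\Phi(\xi^m)|\le\lambda N^{O(1)}/a.\]
The mean of $E_a\Phi$ on $\xi^m\Lambda_\infty/\Lambda$ is $E_\infty\Phi(u)$, and \eqref{converge} follows.
\end{proof}

The following is the central step of the paper.

\begin{proposition}[Equidistribution at small scales]\label{equi}
Let $M$ be an integer with $N/2T\le M\le N$, and let $\Phi\in\Lip(\Lambda,T)$. Then
\[\E_{m\in[M]}\Phi(\xi^m)=\E_{m\in[M]}E_\infty\Phi(\xi^m)+O(T^{-1/20}).\]
\end{proposition}

\begin{proof}
Write $\kappa$ for a quantity of the form $T^{-1/10}L^{O(1)}$. It suffices to prove that
\begin{equation}\label{oneprime}
\E_{m\in[M]}\Phi(\xi^m)=\E_{m\in[M]}E_\ell\Phi(\xi^m)+O(\kappa)
\end{equation}
for every $\ell\in\mathcal P$ and every $\Phi\in\Lip(\Lambda,T)$. Indeed, by applying this for each $\ell\in\mathcal P$ in turn, we may replace $\Phi$ by $E_a\Phi$, where $a\ge e^{L^2/2}$ is the product of these primes. We then use \eqref{converge}.

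Fix $\ell\in\mathcal P$ and put $Q=\ell^s$. For $n\in\Z$ and $\zeta\in\Lambda$, let
\[\Psi(n,\zeta)=\begin{cases}\Phi(\delta_\ell^{-1}(\xi^n\zeta))&\text{if }\ell\mid n+\tau(\zeta),\\0&\text{otherwise,}\end{cases}
\qquad\psi(\zeta)=\frac1M\sum_{n\in[\ell M]}\Psi(n,\zeta).\]
Since $Q\Lambda\subseteq\delta_\ell\Lambda$, these depend only on the class of $\zeta$ in $\Lambda/Q\Lambda$. For $\zeta\in\Lambda_\ell$ we have $\psi(\delta_\ell\zeta)=\E_{m\in[M]}\Phi(\xi^m\zeta)$. So \eqref{oneprime} will follow if $\psi$ is constant up to $O(\kappa)$. The group $\Lambda/Q\Lambda$ has order $L^{O(1)}$, so it is enough to show that
\begin{equation}\label{invariance}
\psi(\delta_b(\omega)\zeta)=\psi(\zeta)+O(\kappa)
\end{equation}
for every $\zeta\in\Lambda$ and every generator $\delta_b\omega$ in Lemma \ref{subgroup}(ii).

Let $\cY=\{x\in\cX:\eta_x\equiv\omega\pmod{Q\Lambda}\}$ and $\cY'=\{x+h_x:x\in\cY\}$. Define
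\[W_\cY(n)=\sum_{\substack{T<p\le T^4\\p\equiv b\ (\mathrm{mod}\ Q)}}\frac{\log p}p1_{\lfloor n/p\rfloor\in\cY},\qquad
\sigma_\cY=\frac1{\varphi(Q)}\sum_{x\in\cY}\log\Big(1+\frac1x\Big),\]
and similarly for $\cY'$. Then $\sigma_\cY\ge L^{-O(1)}$ and $\sigma_{\cY'}=\sigma_\cY+O(1/T)$.

We first show that these weights are nearly constant. Apply Lemma \ref{mixing}, with modulus $Q$, to $f(y,a)=1_{\lfloor1/y\rfloor\in\cY}1_{a=b}$. Keep only the term $a=1$ and substitute $y=1/n$. This gives
\[\int_0^\infty\Big|W_\cY(n)-\frac1{\varphi(Q)}\int_T^{T^4}1_{\lfloor n/u\rfloor\in\cY}\frac{du}u\Big|^2\frac{dn}n\ll\kappa^2.\]
The subtracted term is always $O(1)$, and it equals $\sigma_\cY$ when $3XT\le n\le XT^4$. We have $XT\ll M/T$ and $XT^4\ge2\ell M$. Also $W_\cY(n)$ depends only on $\lfloor n\rfloor$. By Cauchy--Schwarz, therefore,
\begin{equation}\label{flat}
\sum_{n\in[\ell M]}|W_\cY(n)-\sigma_\cY|\ll\kappa M.
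\end{equation}
The same holds for $\cY'$.

Now let $p$ occur in the sum defining $W_\cY$, and let $n=px+j$ with $x\in\cY$ and $0\le j<p$. Apply $\delta_p$ to \eqref{return} and multiply on the left by $\xi^j$. This gives
\[\xi^n\delta_p(\eta_x)=\eps\,\xi^{n+ph_x},\qquad\eps=\xi^j\delta_p(\eps_x)\xi^{-j}.\]
By \eqref{norm}, $\|\delta_\ell^{-1}\eps\|\le\|\eps\|\ll p^{2s}r\le T^{-2}$. Since $\delta_p\eta_x\equiv\delta_b\omega\pmod{Q\Lambda}$, we obtain
\begin{equation}\label{move}
\Psi(n,\delta_b(\omega)\zeta)=\Psi(n+ph_x,\zeta)+O(1/T).
\end{equation}
For each $p$, the map $n\mapsto n'=n+ph_x$ is a bijection from $\{n:\lfloor n/p\rfloor\in\cY\}$ to $\{n':\lfloor n'/p\rfloor\in\cY'\}$, and $n<n'\le(1+1/T)n$. Sum \eqref{move} over $p$ and $n\le\ell M$ with weight $(\log p)/p$. Both $W_\cY$ and $W_{\cY'}$ are $O(L)$, so the error terms and the terms with $n'>\ell M$ contribute $O(\kappa M)$. Hence
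\[\sum_{n\in[\ell M]}W_\cY(n)\Psi(n,\delta_b(\omega)\zeta)=\sum_{n'\in[\ell M]}W_{\cY'}(n')\Psi(n',\zeta)+O(\kappa M).\]
Using \eqref{flat} on both sides and dividing by $\sigma_\cY M$, we obtain \eqref{invariance}.
\end{proof}

\section{The major and minor arc terms}\label{end-sec}

Write $F=E_\infty F+2F'$. Then $F'\in\Lip(\Lambda,1)$ and $E_\infty F'=0$. We treat the two terms in turn.

\begin{lemma}[The averaged function is almost periodic]\label{slow}
For integers $n$ with $2X\le n\le N$, we have
\[|E_\infty F(\xi^{n+q})-E_\infty F(\xi^n)|\ll T^{-3}.\]
\end{lemma}

\begin{proof}
Fix $x\in\cX$, and put $a=1+h_x/x$ and $t_0=\log a\in(0,1]$. Equation \eqref{return} says that $\eps_x\delta_a(\xi^x)=\xi^x\eta_x$. Since $a\ne1$, we can solve $\eps_x\delta_a(v)=v$ for $v\in\fn$, one degree at a time. Then $z=v^{-1}\xi^x$ satisfies $\delta_a(z)=z\eta_x$, so the closed coset $z\fh$ is invariant under $\delta_a$. The iterates of $\delta_a^{-1}$ contract $z$ to the identity, and hence $z\in\fh$. Putting $c(t)=v\,\delta_{e^t}(v)^{-1}\in\fn$, we conclude that
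\begin{equation}\label{coset}
c(t)\,\delta_{e^t}(\xi^x)\in v\fh=\xi^x\fh\qquad(t\in\R).
\end{equation}

We claim that $\|c(t)\|\ll r$ for $0\le t\le t_0$. We know that $c(t_0)=\eps_x$ and $c(t+t')=c(t)\delta_{e^t}(c(t'))$. Put $Y=c'(0)$ and differentiate at $t'=0$. This shows that $c'(t)-\delta_{e^t}Y$ is a fixed linear combination of the terms $(\operatorname{ad}c(t))^i\delta_{e^t}Y$ with $1\le i<s$. Suppose that the components of $c(t)$ and $t_0Y$ of degree less than $j$ have norm $O(r)$ on $[0,t_0]$. Integrating and using \eqref{norm}, we get
\[\Big\|c(t)_j-\frac{e^{jt}-1}jY_j\Big\|\ll r\qquad(0\le t\le t_0).\]
The case $t=t_0$ gives $t_0\|Y_j\|\ll r$, and then $\|c(t)_j\|\ll r$ throughout. The claim follows by induction on $j$.

Take $e^t=1+q/n$. Then $0\le t\le t_0$, because $q\le h_x$ and $n\ge x$. Applying $\delta_{n/x}$ to \eqref{coset} gives $\delta_{n/x}(c(t))\,\xi^{n+q}=\xi^n\theta$ with $\theta\in\fh$. Here $\tau(\theta)=q$, so $\theta\in\Lambda_\infty$. Since $E_\infty F\in\Lip(\Lambda_\infty,1)$, the difference in the lemma is $O((n/x)^sr)=O(T^{-7s})$.
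\end{proof}

\begin{lemma}[Prime dilates are almost orthogonal]\label{orth}
Let $2\le P<P'\le\min(2P,N)$, and put $\Theta=\sum_{P<p\le P'}\frac{\log p}pF'\circ\delta_p$. Then for every $m\in[N]$,
\[E_\infty(|\Theta|^2)(\xi^m)\ll L^3/P.\]
\end{lemma}

\begin{proof}
We work in $L^2(\xi^m\Lambda_\infty/\Lambda)$. The function $f_p=F'\circ\delta_p$ lies in $\Lip(\Lambda_p,p^s)$, so $E_pf_p=f_p$. Also $E_\infty f_p=0$, because $\delta_p$ preserves the invariant measure on $\fh^0/\Lambda^0$.

The projections $E_p$, for $P<p\le P'$, commute by Lemma \ref{hecke}. For a set $S$ of these primes, let $\Pi_S$ be the projection onto the joint eigenspace on which $E_p=1$ exactly for $p\in S$. Then $\Pi_Sf_p=0$ unless $p\in S$. Put $J=\lceil L^2\rceil$. By Cauchy--Schwarz,
\[\sum_{|S|<J}\|\Pi_S\Theta\|_2^2\le J\sum_{P<p\le P'}\Big(\frac{\log p}p\Big)^2\|f_p\|_2^2\ll\frac{L^3}P.\]
For the remaining $S$, we use \eqref{converge} and $E_\infty\Theta=0$:
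\[\sum_{|S|\ge J}\|\Pi_S\Theta\|_2^2\le\sum_{p_1<\dots<p_J}\|E_{p_1\cdots p_J}\Theta\|_2^2\le N^{O(1)}\Big(\sum_p\frac1{p^2}\Big)^J\ll\frac1N.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tech}]
By Lemma \ref{slow}, the sequence $w(n)=E_\infty F(\xi^n)$ satisfies the hypotheses of Proposition \ref{periodic}; the terms with $n<2X$ contribute only $O(N/T^3)$ to the variation. So its correlation with $\mu$ is $O(\log L/\log T)$.

For $f(n)=F'(\xi^n)$, we apply Lemma \ref{ramare} with $P_1=T^{1/s}$. The left side of \eqref{bilinear} is $\E_{m\in[M]}|\Theta(\xi^m)|$, where $M=\lfloor N/P\rfloor$. A constant multiple of $|\Theta|$ lies in $\Lip(\Lambda,T)$. By Proposition \ref{equi} and Lemma \ref{orth},
\[\E_{m\in[M]}|\Theta(\xi^m)|\ll(L^3/P)^{1/2}+T^{-1/20}\ll L^{-4}.\]
Thus the correlation of $f$ with $\mu$ is also $O(\log L/\log T)$. Since $\log T\gg\log(N/V)$, the theorem follows.
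\end{proof}

\appendix

\section{Mixing under dilation by primes}\label{mix-sec}

\begin{lemma}[Mixing]\label{mixing}
Let $1\le q\le N$ and $2\le P<P'\le N$. Let $f:(0,\infty)\times\Z/q\Z\to\C$ be $O(1)$, and suppose that each $f(\cdot,a)$ is supported in $[1/N,N]$ and has variation $O(N)$. Then
\[\E_a\int_0^\infty\Big|\sum_{P<p\le P'}\frac{\log p}pf(px,pa)-\E_b\int_P^{P'}f(ux,ba)\frac{du}u\Big|^2\frac{dx}x\ll\frac{L^3}{P^{1/5}},\]
where $a$ ranges over $\Z/q\Z$ and $b$ over $(\Z/q\Z)^\times$.
\end{lemma}

\begin{proof}
Let $\chi$ be a character modulo $q$, and let $1_\chi$ be $1$ if $\chi$ is principal and $0$ otherwise. By Theorem \ref{qrh} and the partial fraction expansion of the logarithmic derivative \cite[Chapter 12]{MV},
\[-\frac{L'}L(z,\chi)=\frac{1_\chi}{z-1}+O\big(\log(q(|\Im z|+2))\big)\qquad(\Re z\ge8/9).\]
Let $t\in\R$ and $y\ge2$. Apply Perron's formula to this function at $z-it$, truncated at a height in $[y,y+3]$ that differs from $|t|$ by at least $1$. Moving the contour to $\Re z=8/9$ gives
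\[\sum_{p\le y}\chi(p)p^{it}\log p=1_\chi\frac{y^{1+it}}{1+it}+O\big(y^{9/10}\log(q(|t|+2))\big).\]
(If the pole lies outside the contour, the main term is $O(1)$.) By partial summation,
\begin{equation}\label{multiplier}
\sum_{P<p\le P'}\frac{\log p}p\chi(p)p^{it}-1_\chi\int_P^{P'}u^{it}\frac{du}u\ll P^{-1/10}\log(q(|t|+2)).
\end{equation}

The primes dividing $q$ contribute $O(L/P)$ to the sum in the lemma, on a set of logarithmic measure $O(L)$, so we may discard them. Let $\widehat f(t,a)$ be the Fourier transform of $f$ in the variable $\log x$. Decompose $L^2(\Z/q\Z)$ orthogonally into the spaces on which $(\Z/q\Z)^\times$ acts through a character $\chi$. At the frequency $(t,\chi)$, the operator in the lemma is multiplication by the left side of \eqref{multiplier}. By Plancherel, the quantity to be bounded is
\[\ll P^{-1/5}\,\E_a\int_\R|\widehat f(t,a)|^2\log^2(q(|t|+2))\,dt.\]
For $|t|\le N^3$, use $\int|\widehat f(t,a)|^2\,dt\ll L$. For larger $|t|$, use $\widehat f(t,a)\ll N/|t|$.
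\end{proof}

\section{Nilsequences and graded flows}\label{lift-sec}

We prove Proposition \ref{lift}. The construction is a graded version of the usual passage from polynomial to linear orbits (see \cite{Leibman}).

By Mal'cev's theory \cite[Chapter 5]{CG}, $\fg$ has a basis $e_1,\dots,e_d$ with rational structure constants, such that each $\fg_i$ is spanned by a terminal segment and
\[q_1\Z^d\subseteq\log\Gamma\subseteq q_1^{-1}\Z^d\]
for some integer $q_1\ge1$. Let $w(j)$ be the largest $i$ with $e_j\in\fg_i$. For $Y=\sum y_je_j$, put $\|Y\|_\bR=\max_jR_{w(j)}|y_j|$. Since the $R_i$ are non-increasing and the $\fg_i$ are ideals,
\begin{equation}\label{bracket}
\|[Z,Y]\|_\bR\ll|Z|\,\|Y\|_\bR.
\end{equation}
The Lie product formula shows that an $\bR$-Lipschitz $F$ satisfies $|F(\exp(Y)x)-F(x)|\ll\|Y\|_\bR$.

\medskip\noindent\textsc{The general case.}
Polynomial sequences form a group under pointwise multiplication \cite[\S6]{GT12a}. Write $g(0)=z\gamma_0$ with $z$ bounded and $\gamma_0\in\Gamma$, and consider $c(n)=z^{-1}g(n)\gamma_0^{-1}$. For $i=1,\dots,s$ in turn, multiply $c$ on the right by $\gamma_i^{\binom ni}$, where $\gamma_i\in\Gamma\cap G_i$. This leaves the coefficients of order less than $i$ unchanged and multiplies the $i$th by $\gamma_i$. We may therefore arrange that $g(n)\Gamma=zc(n)\Gamma$, where $c(0)=1$ and all coefficients of $c$ are bounded. Extend $c$ to $\R$ by the same formula.

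Let $\fn$ be the Lie algebra of polynomial maps $\R^2\to\fg$ with basis
\[t^mu^ie_j\qquad(m\ge1,\ i\ge0,\ m+i\le w(j)),\]
under the pointwise bracket. Let $\fk=\R\partial\oplus\fn$, where $[\partial,Y]=t\,\partial Y/\partial u$. Grade $\fk$ by the power of $t$, giving $\partial$ degree one, and let $\tau$ be the coefficient of $\partial$. Let $\Sigma$ be $q_0$ times the integer span of the basis, for a sufficiently divisible fixed $q_0$. Let $|\cdot|$ be the maximum norm in this basis. Define $\|\cdot\|$ in the same way, but with weight $R_{w(j)}$ on the coefficient of $t^mu^ie_j$. Then \eqref{norm} holds by \eqref{bracket}. Each $e_j$ occurs in $w(j)(w(j)+1)/2$ basis vectors, so the volume is the $V$ of the Main Theorem.

Every element of $\fk$ is uniquely a product $Y\partial^n$ with $Y\in\fn$ and $n\in\R$, and $\partial^nY\partial^{-n}=Y(t,u+nt)$. The function
\[Y^{(n)}(t,u)=\log\big(c(u)^{-1}c(u+nt)\big)\]
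lies in $\fn$, because its $j$th coordinate has degree at most $w(j)$ and vanishes at $t=0$. The elements $Y^{(n)}\partial^n$ form a one-parameter subgroup $\xi^n$, with $\xi$ bounded and $\tau(\xi)=1$. Since $\delta_a$ replaces $t$ by $at$ and $\partial$ by $a\partial$, we have $\delta_a\xi=\xi^a$. Hence $\xi\in\fk_1$.

For $n\in\Z$, define
\[\widetilde F(Y\partial^n)=C^{-1}F\big(z\exp(Y(1,0))\Gamma\big).\]
Then $C\widetilde F(\xi^n)=F(g(n)\Gamma)$. An element of $\Sigma$ has the form $Y'\partial^h$ with $Y'\in\Sigma\cap\fn$. Right multiplication by it multiplies $\exp(Y(1,0))$ on the right by $\exp(Y'(1,n))\in\Gamma$. Left multiplication by $Z\in\fn$ changes $C\widetilde F$ by $O(\|\operatorname{Ad}(z)Z(1,0)\|_\bR)=O(\|Z\|)$. Thus $\widetilde F\in\Lip(\Sigma,1)$ for a suitable $C$.

\medskip\noindent\textsc{The special cases.}
We may replace $\fn$ by any $\partial$-stable subalgebra that is spanned by basis vectors and contains all the $Y^{(n)}$.

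In case (a), write $x=z\Gamma$ with $z$ bounded, and take $c(u)=(z^{-1}gz)^u$. Then $Y^{(n)}=nt\log(z^{-1}gz)$, and the vectors $t^me_j$ with $1\le m\le w(j)$ suffice. In case (b), take $z=1$ and choose the $e_j$ to be homogeneous. Then the vectors $t^{w(j)}e_j$ suffice. In both cases the volume is as stated.

In case (c), we may assume that $0\le\alpha<1$. Apply the construction with $\fg=\R$, $w(1)=s$ and $c(u)=\alpha u^s$, keeping only the vectors $t^mu^{s-m}$ with $1\le m\le s$. The volume is $R^s$. For $Y=\sum_m\binom smy_mt^mu^{s-m}$, define instead $\widetilde F(Y\partial^n)=C^{-1}F(y_1,\dots,y_s)$. This lies in $\Lip(\Sigma,1)$ if $s!\mid q_0$ and $C$ is large. For $Y=Y^{(n)}$ we have $y_m=\alpha n^m$, as required.\qed

\section{Lower bounds}\label{lower-sec}

We prove Proposition \ref{lower}, using the notation of Appendix \ref{lift-sec}. Let $c>0$ be a small constant. Given points $x_1,\dots,x_N\in G/\Gamma$, call $n\ne n'$ \emph{close} if $x_{n'}=\exp(Y)x_n$ for some $Y$ with $\|Y\|_\bR\le c$.

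It suffices to find an orbit with $O(cN)$ close pairs. To see this, let $\rho(x,x')$ be the infimum of $\sum_i\|Y_i\|_\bR$ over all representations $x'=\exp(Y_1)\cdots\exp(Y_m)x$. By \eqref{bracket} and the Baker--Campbell--Hausdorff formula, a pair with $\rho(x_n,x_{n'})<c/2$ is close. For small $c$, at least $9N/10$ indices lie in no close pair; call these isolated. Let $S_\pm$ be the set of $x_n$ with $n$ isolated and $\mu(n)=\pm1$, and put
\[F(x)=\max\big(0,\tfrac c2-\rho(x,S_+)\big)-\max\big(0,\tfrac c2-\rho(x,S_-)\big).\]
A constant multiple of $F$ is $\bR$-Lipschitz. We have $F(x_n)=c\mu(n)/2$ for isolated $n$, and $F(x_n)=0$ otherwise. At least half of the integers in $[N]$ are squarefree, so $\E_{n\in[N]}\mu(n)F(x_n)\gg1$.

We now choose the orbit at random and bound the expected number of close pairs. Fix $n<n'$ and put $h=n'-n$.

\medskip\noindent\textsc{General orbits.}
Let $x_n=g^n\Gamma$, with $\log g=(\alpha_1,\dots,\alpha_d)$ uniform in $[0,1]^d$. Closeness requires $g^{-n'}\exp(Y)g^n\in\Gamma$. The $j$th coordinate of the logarithm of this element is $y_j-h\alpha_j$ plus a polynomial in the earlier $y_i$ and $\alpha_i$, and it must lie in $q_1^{-1}\Z$. For small $c$, these conditions determine $y_j$ from $\alpha_1,\dots,\alpha_j$. Conditioning on one coordinate at a time, we find that the probability of closeness is at most $\prod_j2cq_1/R_{w(j)}\ll c/N$, which suffices.

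\medskip\noindent\textsc{The remaining cases.}
We may take $R=N^{1/d}$, where $d=s$ or $d=3$ respectively. We show that the probability of closeness is
\begin{equation}\label{prob}
\ll\frac cR\Big(\frac1R+\frac1{n'}\Big)^{d-1}.
\end{equation}
Summing over $n<n'\le N$ then gives $O(cN)$.

In case (c), take $\alpha$ uniform in $[0,1]$ and put $M_j=n'^j-n^j$, so that $M_{j+1}\ge n'M_j$. The $j$th coordinate confines $\alpha$ to intervals of length $2c/RM_j$ with spacing $1/M_j$. Each of these meets $O(1+M_{j+1}/RM_j)$ intervals of the next family. This gives \eqref{prob}.

In the Heisenberg case, where $[e_1,e_2]=e_3$, take $\log g=(\alpha_1,\alpha_2,0)$ with $(\alpha_1,\alpha_2)$ uniform in $[1,2]^2$. Put $a_j=h\alpha_j-y_j$ for $j=1,2$. Then
\[\log\big(g^{-n'}\exp(Y)g^n\big)=\Big(-a_1,\,-a_2,\ y_3-\frac{n+n'}{2h}(a_1y_2-a_2y_1)\Big).\]
This must lie in $q_1^{-1}\Z^3$. There are $O(h^2)$ choices of $(a_1,a_2)$, each with $a_1\asymp h$, and for each of them $d\alpha_1\,d\alpha_2=h^{-2}dy_1\,dy_2$. Given $y_1$, the last coordinate confines $y_2$ to a set of measure $O(R^{-1}(R^{-1}+1/n'))$. Since $|y_1|\le c/R$, this gives \eqref{prob}.\qed

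\begin{thebibliography}{99}

\bibitem{BLMV} J.~Bourgain, E.~Lindenstrauss, P.~Michel and A.~Venkatesh, \emph{Some effective results for $\times a\times b$}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 1705--1722.

\bibitem{BSZ} J.~Bourgain, P.~Sarnak and T.~Ziegler, \emph{Disjointness of Moebius from horocycle flows}, in From Fourier analysis and number theory to Radon transforms and geometry, Springer, 2013, 67--83.

\bibitem{CG} L.~Corwin and F.~P.~Greenleaf, \emph{Representations of nilpotent Lie groups and their applications, Part I}, Cambridge University Press, 1990.

\bibitem{FF} L.~Flaminio and G.~Forni, \emph{On effective equidistribution for higher step nilflows}, arXiv:1407.3640.

\bibitem{GT08} B.~Green and T.~Tao, \emph{Quadratic uniformity of the M\"obius function}, Ann. Inst. Fourier \textbf{58} (2008), 1863--1935.

\bibitem{GT12a} B.~Green and T.~Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. \textbf{175} (2012), 465--540.

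\bibitem{GT12b} B.~Green and T.~Tao, \emph{The M\"obius function is strongly orthogonal to nilsequences}, Ann. of Math. \textbf{175} (2012), 541--566.

\bibitem{Katai} I.~K\'atai, \emph{A remark on a theorem of H.~Daboussi}, Acta Math. Hungar. \textbf{47} (1986), 223--225.

\bibitem{Khukhro} E.~I.~Khukhro, \emph{$p$-Automorphisms of finite $p$-groups}, Cambridge University Press, 1998.

\bibitem{KMT} O.~Klurman, A.~P.~Mangerel and J.~Ter\"av\"ainen, \emph{Multiplicative functions in short arithmetic progressions}, arXiv:1909.12280.

\bibitem{Leibman} A.~Leibman, \emph{Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 201--213.

\bibitem{Leng} J.~Leng, \emph{Efficient equidistribution of nilsequences}, arXiv:2312.10772.

\bibitem{MPPTW} K.~Matom\"aki, M.~Pandey, J.~Pliego, J.~Ter\"av\"ainen and M.~Wang, \emph{Higher order uniformity of the primes and cancellation of the M\"obius function in shorter intervals}, arXiv:2610.09567.

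\bibitem{MR} K.~Matom\"aki and M.~Radziwi\l\l, \emph{Multiplicative functions in short intervals}, Ann. of Math. \textbf{183} (2016), 1015--1056.

\bibitem{MRT} K.~Matom\"aki, M.~Radziwi\l\l{} and T.~Tao, \emph{Fourier uniformity of bounded multiplicative functions in short intervals on average}, Invent. Math. \textbf{220} (2020), 1--58.

\bibitem{MSTT} K.~Matom\"aki, X.~Shao, T.~Tao and J.~Ter\"av\"ainen, \emph{Higher uniformity of arithmetic functions in short intervals I. All intervals}, arXiv:2204.03754.

\bibitem{MV} H.~L.~Montgomery and R.~C.~Vaughan, \emph{Multiplicative number theory I. Classical theory}, Cambridge University Press, 2007.

\bibitem{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 30 September 2026, \texttt{github.com/openai/math}.

\bibitem{Rudolph} D.~J.~Rudolph, \emph{$\times2$ and $\times3$ invariant measures and entropy}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 395--406.

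\bibitem{TT} T.~Tao and J.~Ter\"av\"ainen, \emph{Quantitative bounds for Gowers uniformity of the M\"obius and von Mangoldt functions}, arXiv:2107.02158.

\bibitem{Walsh} M.~N.~Walsh, \emph{Local uniformity through larger scales}, Geom. Funct. Anal. \textbf{31} (2021), 981--991.

\end{thebibliography}
\end{document}
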